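\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,enumerate,mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[The type of broken circuit complexes and Orlik-Terao algebras]{The Cohen-Macaulay type of broken circuit complexes and Orlik-Terao algebras}
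\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B35, 05E40, 13D02, 13F55, 13H10, 52C35}
\keywords{Broken circuit complex, canonical module, Cohen-Macaulay type, hyperplane arrangement, level algebra, matroid, Orlik-Terao algebra}

\begin{document}

\begin{abstract}
Broken circuit ideals and Orlik-Terao ideals split along direct sums and suitable parallel connections. We prove that a factor of Cohen-Macaulay type $t$ has codimension at most $t+1$, and that this bound is attained for every $t\geq2$. Factors of type one are principal, which recovers the known descriptions of the complete intersection and Gorenstein cases. We also determine the minimal generators of the canonical module of an Orlik-Terao algebra and classify the arrangements of type two. Finally, we show that the type and the level property, unlike the Gorenstein property, are not determined by the matroid.
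\end{abstract}

\maketitle

\section{Introduction}

Let $\A=\{H_e:e\in E\}$ be a central essential arrangement of $n$ hyperplanes in an $r$-dimensional vector space $V$ over a field $K$. Choose linear forms $\alpha_e$ with kernels $H_e$, and let $M(\A)$ be their matroid. The \emph{Orlik-Terao algebra} $\CC(\A)$ is the subalgebra of $K(V)$ generated by the functions $x_e=1/\alpha_e$. It is the quotient of the polynomial ring $S=K[x_e:e\in E]$ by the \emph{Orlik-Terao ideal} $I(\A)$. This ideal has a monomial counterpart for every simple matroid $M$ on $E$ and every ordering $\prec$ of $E$, namely the Stanley-Reisner ideal $\I_\prec(M)$ of the broken circuit complex. Both ideals are Cohen-Macaulay of codimension $n-r$, and for $M=M(\A)$ the second is an initial ideal of the first \cite{PS}.

Le and R\"omer \cite{LR} determined when these ideals have a linear resolution and when they are complete intersections; see \cite{DGT} for the quadratic case. They also proved that a Gorenstein broken circuit ideal of codimension $3$ is a complete intersection. Le \cite{L1} extended this to all codimensions and to Orlik-Terao ideals, and showed that the matroid is then built from circuits and coloops by direct sums and parallel connections. All these properties of $I(\A)$ depend only on $M(\A)$. (The conjecture that Koszul Orlik-Solomon algebras come from supersolvable matroids, verified in \cite{LR} for complete intersections, has recently been disproved in general \cite{LLM}.)

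Le's theorem describes the ideals whose \emph{type}, that is, whose last Betti number, equals $1$. In this paper we prove a structure theorem for arbitrary type. Each of our ideals splits into factors of the same kind, and its minimal free resolution is the tensor product of their resolutions. We show in Theorem \ref{thm:main} that every factor $I$ satisfies
\begin{equation}\label{eq:main}
\codim I\leq \type(S/I)+1 .
\end{equation}
In particular, \eqref{eq:main} holds for every broken circuit ideal that is not a sum of two nonzero ideals in disjoint sets of variables. No representability is assumed, and the field is arbitrary. Wheels give equality for every type $t\geq2$. There is no such bound for general Cohen-Macaulay complexes, as polygons show.

The same theorem says that a factor of type $t$ has at most $3t$ series classes, and is principal if $t=1$. So for each $t$ there are only finitely many matroids of factors, up to series extension. It follows that the type bounds the distance from being a complete intersection (Corollary \ref{cor:finite}). The Gorenstein theorems of \cite{LR} and \cite{L1} are the case $t=1$, and our proof does not use them.

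For Orlik-Terao algebras we also compute the type exactly (Theorem \ref{thm:formula}). As an application, we classify the arrangements of type at most two and show that this property passes to a suitable initial ideal (Theorem \ref{thm:two}), as the complete intersection property does by \cite{LR}. This pattern does not persist. In Theorem \ref{thm:example} we give two rational arrangements with the same matroid such that one Orlik-Terao algebra is level of type $12$, while the other has type $13$ and is not level. For first syzygies, dependence on the realization was observed by Schenck and Tohaneanu \cite{ST}.

Our method is to construct minimal generators of the canonical module from the decomposition of the matroid into $2$-sums. The $3$-connected pieces contribute through Crapo's beta invariant, by an estimate of the kind studied by Oxley \cite{O2}. The cocircuit pieces contribute generators of higher degree. A numerical precursor of the latter is Le's formula for the $h$-vector of a series-parallel network \cite{L2}. We also use the internal zonotopal spaces of Holtz-Ron \cite{HR} and Ardila-Postnikov \cite{AP}. Crowley and Proudfoot \cite{CP1} related these spaces to Orlik-Terao algebras and to the resolution of the closure of $V$ in $(\mathbb P^1)^n$, whose Betti numbers are due to Ardila and Boocher \cite{AB}. Theorem \ref{thm:formula} is close in spirit to those results.

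Section 2 collects the matroid theory that we need. Section 3 proves \eqref{eq:main}, first for broken circuit complexes and then for Orlik-Terao algebras. Section 4 contains the formula for the type and its two applications.

\section{Preliminaries}

Our reference for matroids is \cite{O}. Let $M$ be a matroid of rank $r$ on an $n$-element set $E$, and put $c(M)=n-r$. The \emph{beta invariant} $\beta(M)$ is the coefficient of $x$ in the Tutte polynomial $T_M(x,y)$. We use the following facts from \cite{Br1,BO}. If $n\geq2$, then $\beta(M)$ is also the coefficient of $y$, and it is positive exactly when $M$ is connected. If $e$ is neither a loop nor a coloop, then $\beta(M)=\beta(M\setminus e)+\beta(M/e)$. If $P$ is the parallel connection at $p$ of connected matroids $M',M''$ with at least two elements each, then
\begin{equation}\label{eq:betaprod}
\beta(P)=\beta(P\setminus p)=\beta(M')\beta(M'').
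\end{equation}

Let $M$ be loopless and ordered by $\prec$. A \emph{broken circuit} is a circuit with its least element removed. The sets containing no broken circuit form the complex $BC(M)$; minors always carry the induced ordering. This complex is shellable of dimension $r-1$, and it does not change if we keep only the least element of each parallel class. It is a cone with apex $\min E$ over a complex $\overline{BC}(M)$, whose top reduced homology has dimension $\beta(M)$; see \cite{B,Br2}.

\begin{theorem}[{\cite[Theorem 4]{PS}}]\label{thm:PS}
For a circuit $C$ of $M(\A)$ with relation $\sum_{e\in C}a_e\alpha_e=0$, consider the polynomial $\sum_{e\in C}a_e\prod_{i\in C-e}x_i$. These polynomials form a universal Gr\"obner basis of $I(\A)$, and $\I_\prec(M(\A))$ is an initial ideal of $I(\A)$ for every ordering $\prec$.
\end{theorem}

Let $M$ be simple, and let $I$ be $\I_\prec(M)$, or $I(\A)$ with $M(\A)=M$. Write $b_i(I)$ for the $i$th Betti number of $S/I$ and put $b(I;z)=\sum_i b_i(I)z^i$. The type of $S/I$ is $b_{c(M)}(I)$. It equals $\dim_K\omega/\m\omega$, where $\omega$ is the graded canonical module and $\m=(x_e:e\in E)$. The ring is \emph{level} if $\omega$ is generated in one degree. The Hilbert series of $S/I$ is $z^rT_M(1/z,0)/(1-z)^r$, so by duality
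\begin{equation}\label{eq:hilb}
H_\omega(z)=\frac{T_M(z,0)}{(1-z)^r}.
\end{equation}
In particular, $\omega$ has exactly $\beta(M)$ minimal generators of degree $1$.

\begin{lemma}\label{lem:split}
Let the simple matroid $M$ be the direct sum of $M'$ and $M''$, or their parallel connection at $p$.
\begin{enumerate}[\rm(i)]
\item In the second case assume that $p$ is the least element of $M''$. Then $\I_\prec(M)$ is the sum of $\I_\prec(M')$ and $\I_\prec(M'')$, and these are generated in disjoint sets of variables.
\item If $M=M(\A)$ and $\A',\A''$ are the corresponding subarrangements, then $I(\A)$ is the sum of $I(\A')$ and $I(\A'')$.
\end{enumerate}
In both situations $b(I;z)$ is the product of the polynomials of the two summands.
\end{lemma}

\begin{proof}
Only the parallel connection needs an argument. Its additional circuits are the sets $(C'\cup C'')-p$, where $C',C''$ are circuits of $M',M''$ through $p$. If the least element of such a circuit lies in $C'$, its broken circuit contains the broken circuit $C''-p$. Otherwise $p=\min C'$, and it contains the broken circuit $C'-p$. Moreover, $p$ lies in no broken circuit of $M''$. This proves (i).

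Applying (i) to an ordering that begins with $p$, we get (ii) from Theorem \ref{thm:PS}. The variable $x_p$ is a nonzerodivisor on the three Orlik-Terao algebras, and $\CC(\A)/(x_p)=\CC(\A')/(x_p)\otimes_K\CC(\A'')/(x_p)$. The last assertion follows.
\end{proof}

\begin{definition}
A connected simple matroid is \emph{irreducible} if it is not a parallel connection of two smaller matroids. A connected ordered simple matroid is \emph{indecomposable} if it is not a parallel connection of two smaller matroids at the least element of one of them.
\end{definition}

By Lemma \ref{lem:split}, every broken circuit ideal splits into the ideals of indecomposable ordered matroids, and every Orlik-Terao ideal splits into the ideals of arrangements with irreducible matroids. We call these its \emph{factors}. Their types multiply and their codimensions add. The irreducible matroids from which $M$ is built are its \emph{blocks}; they are uniquely determined \cite[Section 2.2]{L2}.

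We next recall the decomposition theorem of Cunningham and Edmonds \cite{CE}; see \cite[Theorem 8.3.10]{O}.

\begin{theorem}
Let $M$ be connected with at least three elements. There is an essentially unique tree, with vertices $\nu$ labelled by matroids $M_\nu$, that has the following properties. Adjacent labels share exactly one element, other labels are disjoint, and $M$ is obtained by forming the $2$-sums along all edges. Each label is a $3$-connected matroid with at least four elements, or a circuit or cocircuit with at least three elements. No two adjacent labels are both circuits or both cocircuits.
\end{theorem}

Accordingly we speak of \emph{$3$-connected}, \emph{circuit} and \emph{cocircuit vertices}. Put
\[
\kappa(M)=\sum_{\nu\text{ a cocircuit vertex}}\big(|E(M_\nu)|-2\big).
\]

Let $M$ be simple and let $\nu$ be a cocircuit vertex whose label has $k$ elements. These elements partition $E$ into \emph{branches} $E_1,\dots,E_k$, as follows. An element shared with a neighbour determines a component of the tree minus $\nu$. Let $M_j$ be the $2$-sum of the labels in this component, with the shared element renamed $p$, and let $E_j=E(M_j)-p$. An element $e$ of $M_\nu$ that belongs to $E$ gives the \emph{trivial} branch $E_j=\{e\}$, and then $M_j$ denotes the circuit $\{e,p\}$. There is at most one trivial branch because $M$ is simple.

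Thus $M$ is the parallel connection at $p$ of the connected matroids $M_1,\dots,M_k$, with $p$ deleted. If $E_j$ is nontrivial, then \emph{$M_j/p$ is connected and has at least two elements}. Indeed, the neighbouring label is a circuit or is $3$-connected, so it remains connected after $p$ is contracted. In particular, $M_j$ is then simple.

\begin{lemma}\label{lem:count}
Let $M$ be a connected simple matroid with at least three elements, and let $s=\beta(M)+\kappa(M)$. Then $c(M)\leq s+1$, and $M$ has at most $3s$ series classes. If $s=1$, then $M$ is a circuit. If $s=2$, then $M$ is a series extension of $U_{1,3}$, $U_{2,4}$ or $M(K_4)$.
\end{lemma}

\begin{proof}
Let $N$ be $3$-connected with at least four elements. We claim that $\beta(N)\geq2$, with equality only for $U_{2,4}$ and $M(K_4)$, and that the rank and the corank of $N$ are at most $\beta(N)+1$; compare \cite{O2}. The wheel of rank $h\geq3$ has $\beta=h-1$ and the whirl of rank $h\geq2$ has $\beta=h$, so the claim holds for them. Otherwise $N$ has at least five elements, and by Tutte's wheels and whirls theorem \cite[Theorem 8.8.4]{O} there is an element $e$ such that $N\setminus e$ or $N/e$ is $3$-connected. The other minor is connected, so $\beta$ drops by at least one, and the claim follows by induction. In particular, $|E(N)|\leq 2\beta(N)+2\leq3\beta(N)$.

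The number $c-1$ is additive under $2$-sums. It is $0$ for a circuit and $k-2$ for a cocircuit with $k$ elements. By \eqref{eq:betaprod}, $\beta(M)$ is the product of the numbers $\beta(M_\nu)\geq2$ over the $3$-connected vertices, so it is at least their sum. Hence $c(M)-1\leq s$.

The elements of $E$ in one circuit label are in series in $M$. Unless $M$ is a circuit, every circuit label shares an element with a label of another kind. So the number of series classes is at most the total size of the labels that are not circuits. This is at most $3s$, because $k\leq3(k-2)$ for $k\geq3$.

Finally, if $s=1$, then all labels are circuits, so there is only one. If $s=2$, then exactly one label is not a circuit, and it is $U_{1,3}$, $U_{2,4}$ or $M(K_4)$.
\end{proof}

\section{Type and codimension}

This section is devoted to the main result of the paper.

\begin{theorem}\label{thm:main}
Let $M$ be a simple matroid with at least three elements. Assume that
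\begin{enumerate}[\rm(a)]
\item $I=\I_\prec(M)$ and $(M,\prec)$ is indecomposable, or
\item $I=I(\A)$ and $M=M(\A)$ is irreducible.
\end{enumerate}
Let $t$ be the type of $S/I$. Then
\begin{equation}\label{eq:key}
t\geq\beta(M)+\kappa(M).
\end{equation}
Consequently $\codim I\leq t+1$, and $M$ has at most $3t$ series classes. If $t=1$, then $M$ is a circuit and $I$ is principal. For every $t\geq2$ and every field, the equality $\codim I=t+1$ occurs in both cases.
\end{theorem}

The consequences follow from \eqref{eq:key} and Lemma \ref{lem:count}, and the case of equality is treated in Example \ref{ex:wheel}. By \eqref{eq:hilb}, to prove \eqref{eq:key} it suffices to find $\kappa(M)$ elements of $\omega$ of degree at least $2$ that are linearly independent modulo $\m\omega$.

\subsection{Stanley-Reisner ideals of broken circuit complexes}

Let $\Delta$ be a Cohen-Macaulay complex. The canonical module of its Stanley-Reisner ring is the kernel of the boundary map
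\[
\bigoplus_{B}K[x_i:i\in B]\longrightarrow\bigoplus_{\rho}K[x_i:i\in\rho],
\]
where $B$ runs over the facets and $\rho$ over the faces of codimension one; see \cite{G} and \cite[Section 5.7]{BH}. Its component of squarefree multidegree $\tau$ is therefore the space $Z_\tau(\Delta)$ of chains $\xi=\sum_{B\supseteq\tau}\xi(B)B$ whose boundary involves no face containing $\tau$. For $i\in\tau$, multiplication by $x_i$ maps $Z_{\tau-i}$ to $Z_\tau$ by discarding the facets that miss $i$. Two observations follow.
\begin{enumerate}
\item[(Z1)] If $\xi\in Z_\tau$, $\xi(B)\neq0$ and $i\in B-\tau$, then another facet containing $B-i$ lies in the support of $\xi$.
\item[(Z2)] Suppose that $B\supseteq\tau$ and that, for every $i\in\tau$, no other facet contains $B-i$. Then the functional $\xi\mapsto\xi(B)$ vanishes on $(\m\omega)_\tau$. This is (Z1) applied to each $Z_{\tau-i}$.
\end{enumerate}
For a loopless ordered matroid $N$ we write $Z(N)=Z_{\{\min E(N)\}}(BC(N))$. It consists of the cones over the top cycles of $\overline{BC}(N)$, so it has dimension $\beta(N)$.

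\begin{lemma}\label{lem:join}
Let $F$ be a nonempty proper flat of $M$. Then $BC(M/F)*BC(M|F)\subseteq BC(M)$. Hence, if $\xi'\in Z_{\tau'}(BC(M/F))$ and $\xi''\in Z_{\tau''}(BC(M|F))$, then $\xi'*\xi''\in Z_{\tau'\cup\tau''}(BC(M))$.
\end{lemma}

\begin{proof}
Suppose that $C-\min C\subseteq\sigma'\cup\sigma''$, where $C$ is a circuit, $\sigma'\in BC(M/F)$ and $\sigma''\in BC(M|F)$. Then $C\not\subseteq F$, so $C-F$ contains a circuit $C'$ of $M/F$. Either $C'\subseteq\sigma'$, or $\min C'=\min C$ and $C'-\min C'\subseteq\sigma'$. Both are impossible. The second assertion follows because the two complexes have the same dimension.
\end{proof}

Now let $(M,\prec)$ be indecomposable, and fix a cocircuit vertex $\nu$. Number its branches so that the elements $m_j=\min E_j$ satisfy $m_1\prec\dots\prec m_k$. \emph{The branches $E_1,\dots,E_{k-1}$ are nontrivial.} Indeed, if $E_j=\{e\}$ with $j<k$, then $M$ is the parallel connection of $M|(E-E_k)$ and $M|(E_k\cup\{e\})$ at the least element of the latter.

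For every basis $B$ of $M$ there is exactly one $j$ such that $B\cap E_j$ spans $p$ in $M_j$. We say that $B$ \emph{passes through} $E_j$. Then $B\cap E_j$ is a basis of $M_j$, and $B\cap E_i$ is a basis of $M_i/p$ for $i\neq j$. For $2\leq l\leq k-1$ put $F_l=E_l\cup\dots\cup E_k$. This is a flat, since $M/F_l=\bigoplus_{i<l}M_i/p$ is loopless. The same terminology applies to the bases of $M|F_l$.

\begin{lemma}\label{lem:bc}
With this notation the following statements hold.
\begin{enumerate}[\rm(i)]
\item If a facet $B$ of $BC(M)$ passes through $E_j$ and $i<j$, then $m_i\in B$, and no other facet contains $B-m_i$.
\item Some element of $Z(M|F_l)$ has in its support a facet that does not pass through $E_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $m_i\notin B$, then the fundamental circuit of $m_i$ lies in $E_i\cup E_j$. Its least element is $m_i$, so $B$ contains a broken circuit, a contradiction. Any facet containing $B-m_i$ also passes through $E_j$, and hence contains $m_i$.

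(ii) Let $N$ be the parallel connection of $M_{l+1},\dots,M_k$ at $p$, ordered with $p$ first. By \eqref{eq:betaprod}, $\dim Z(M|F_l)=\beta(M_l)\beta(N)$. Let $B$ be a facet of $BC(M|F_l)$ that passes through $E_l$. Then $B\cap E_l$ is a facet of $BC(M_l\setminus p)$. The set $B-E_l$ is a basis of $N/p$ and contains no broken circuit of $N\setminus p$, so it is a facet of $\overline{BC}(N)$. Thus an element of $Z(M|F_l)$ supported on such facets is the cone, with apex $m_l$, over a top cycle of the join $\overline{BC}(M_l\setminus p)*\overline{BC}(N)$. These cycles form a space of dimension $\beta(M_l\setminus p)\beta(N)$. Since $M_l/p$ is connected, we have $\beta(M_l\setminus p)<\beta(M_l)$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:key} in case {\rm(a)}]
Let $\nu$ be a cocircuit vertex and $2\leq l\leq k-1$. There are $\kappa(M)$ such pairs $(\nu,l)$. Choose nonzero $\xi_i\in Z(M_i/p)$ for $i<l$, and put $\xi'=\xi_1*\dots*\xi_{l-1}$. Choose $\xi''\in Z(M|F_l)$ and a facet $B''$ in its support as in Lemma \ref{lem:bc}(ii). By Lemma \ref{lem:join},
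\[
\xi_{\nu,l}=\xi'*\xi''\in Z_\tau(BC(M)),\qquad\text{where }\tau=\{m_1,\dots,m_l\}.
\]
For any facet $B'$ in the support of $\xi'$, the facet $B'\cup B''$ passes through some $E_j$ with $j>l$. By Lemma \ref{lem:bc}(i) and (Z2), evaluation at $B'\cup B''$ vanishes on $(\m\omega)_\tau$. It does not vanish on $\xi_{\nu,l}$, so $\xi_{\nu,l}\notin\m\omega$.

It remains to compare pairs with the same multidegree $\tau$. If $|\tau|\geq3$, then $\tau$ determines the pair, because at most one vertex of the tree has $m_1,m_2,m_3$ in three different components of its complement.

So let $\tau=\{m_1,m\}$, where $m_1=\min E$, and let $\nu_1,\dots,\nu_s$ be the vertices that give this multidegree. They lie on the path between the labels containing $m_1$ and $m$. Hence we can number them so that their flats $F_2$, which we denote by $G_1,\dots,G_s$, satisfy $G_1\supsetneq\dots\supsetneq G_s$. Every facet in the support of $\xi_{\nu_i,2}$ contains a basis of $G_i$.

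Fix $j$ and write $\xi_{\nu_j,2}=\xi'*\xi''$ as above, so that $\xi'\in Z(M/G_j)$. For $i<j$, the set $G_i'=G_i-G_j$ is a nonempty flat of $M/G_j$ that avoids $m_1$. Choose $B'$ in the support of $\xi'$ such that $\sum_{i<j}|B'\cap G_i'|$ is minimal.

We claim that $B'$ contains no basis of any $G_i'$. Suppose that it does. A basis of $G_i'$ without broken circuits must contain $g=\min G_i'$, so $g\in B'$. By (Z1), the support of $\xi'$ contains another facet $(B'-g)\cup\{h\}$. We have $h\notin G_i'$, as otherwise this facet would contain a basis of $G_i'$ avoiding $g$. Since the sets $G_1',\dots,G_{j-1}'$ are nested, the exchange decreases the $i$th term of the sum and increases no term. This contradiction proves the claim.

Put $B_j=B'\cup B''$. By the claim, $B_j$ contains no basis of $G_i$ for $i<j$, and so $\xi_{\nu_i,2}(B_j)=0$. The matrix $\big(\xi_{\nu_i,2}(B_j)\big)$ is thus triangular with nonzero diagonal. Hence the elements $\xi_{\nu_i,2}$ are linearly independent modulo $\m\omega$.
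\end{proof}

\subsection{Orlik-Terao ideals}

The type of $I(\A)$ can be smaller than that of its initial ideal, so case (b) requires its own proof. Extending the field does not change Betti numbers, and we assume that $K$ is algebraically closed.

For a subspace $W\subseteq V$ and a polynomial $q\in K[V]$, let $\deg_Wq$ be the degree of $q(v+w)$ in the variable $w\in W$. We extend $\deg_W$ to $K(V)$, so that $-\deg_W$ is a valuation. Each cocircuit $D$ of $M=M(\A)$ gives a line $\ell_D=\bigcap_{e\notin D}H_e$, and we write $\deg_D$ for $\deg_{\ell_D}$. Thus $\deg_D\alpha_e$ is $1$ for $e\in D$ and $0$ otherwise. Define
\[
\Omega=\Omega(\A)=\big\{f\in K[V][x_e:e\in E]:\ \deg_Df\leq-2\text{ for all cocircuits }D\big\}.
\]
This is a $\CC(\A)$-module. We grade it by giving each $x_e$ degree $1$, and hence each linear form degree $-1$.

\begin{proposition}\label{prop:omega}
The module $\Omega$ is the canonical module of $\CC(\A)$, with $\omega_j=\Omega_{r+j}$.
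\end{proposition}

\begin{proof}
Let $Y=\operatorname{Spec}\CC(\A)$. The open set on which no $x_e$ vanishes is the complement of the arrangement. The equations in Theorem \ref{thm:PS} show that the support $F$ of a point of $Y$ is a flat, and that the points with support $F$ lie in an irreducible variety whose dimension is the rank of $F$. So the generic point of any prime divisor outside this open set has support $E-D$ for a cocircuit $D$, and there is at most one such divisor for each $D$.

Given $D$, choose $e\in D$ and a basis $B$ of $E-D$. The valuation ring of $-\deg_D$ is $K(\alpha_b:b\in B)[x_e]_{(x_e)}$. It contains $\CC(\A)$, and it is the localization of $\CC(\A)$ at the center of the valuation, because it is a localization of $K[x_e,x_b:b\in B]$. So it is the local ring of the divisor belonging to $D$, and $Y$ is smooth there.

Hence the Cohen-Macaulay variety $Y$ is normal, and its canonical module consists of the rational $r$-forms that are regular in codimension one. Let $dv$ be a constant volume form on $V$; it has degree $-r$. At the divisor belonging to $D$, the regular forms are generated by $dx_e\wedge\bigwedge_{b\in B}d\alpha_b$, which is a scalar multiple of $x_e^2\,dv$. Therefore $f\,dv$ is regular in codimension one exactly when $f\in\Omega$.
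\end{proof}

Let $X$ be a finite family of linear forms spanning $V^*$, with zero and repeated forms allowed. Its \emph{internal zonotopal space} is the graded space
\[
\PP(X)=\{q\in K[V]:\ \deg_Dq\leq|D|-2\text{ for all cocircuits }D\text{ of }X\}.
\]
For $\ba\in\mathbb N^E$, let $X_\ba$ consist of $a_e$ copies of each $\alpha_e$, let $\alpha^\ba=\prod_e\alpha_e^{a_e}$, and put $\Omega(\ba)=\Omega\cap\alpha^{-\ba}K[V]$. We call $\ba$ \emph{spanning} if $X_\ba$ spans $V^*$. We write $\eps_e$ for the unit vectors and $\one$ for their sum. In characteristic zero the Hilbert series of $\PP(X)$ is known \cite{AP,HR}. We prove the version that we need over any field.

\begin{lemma}\label{lem:zono}
\begin{enumerate}[\rm(i)]
\item Coefficientwise, $\sum_d\dim\PP(X)_d\,z^{|X|-d}\leq z^rT_X(0,z)$.
\item If $\ba$ is spanning, then $\Omega(\ba)$ has Hilbert series $z^rT_{X_\ba}(0,z)$.
\end{enumerate}
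\end{lemma}

\begin{proof}
(i) If $X$ has a coloop, both sides vanish. If $r=0$, both are $z^{|X|}$. Otherwise choose an element $e$ that is neither a loop nor a coloop. Restriction to $\ker\alpha_e$ maps $\PP(X)$ to $\PP(X/e)$, and its kernel lies in $\alpha_e\PP(X\setminus e)$. Now use induction and $T_X=T_{X\setminus e}+T_{X/e}$.

(ii) Let $\delta(\ba)=z^rT_{X_\ba}(0,z)-H_{\Omega(\ba)}(z)$. Since $\alpha^\ba\Omega(\ba)\subseteq\PP(X_\ba)$, part (i) gives $\delta(\ba)\geq0$. Multiplying by $\alpha^{\ba+\eps_e}$ and restricting to $H_e$ embeds $\Omega(\ba+\eps_e)/\Omega(\ba)$ into $\PP(X_{\ba+\eps_e}/e)$. By (i) and deletion-contraction, $\delta(\ba)\leq\delta(\ba+\eps_e)$. It is therefore enough to show that $\delta(s\one)$ tends to $0$ coefficientwise as $s\to\infty$.

With $[s]=1+z+\dots+z^{s-1}$, the formula for replacing each element by $s$ parallel copies \cite[Section 6.3]{BO} gives
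\[
T_{X_{s\one}}(0,z)=[s]^r\,T_M\Big(\frac{[s]-1}{[s]},z^s\Big)\longrightarrow\frac{T_M(z,0)}{(1-z)^r}.
\]
On the other hand, $\Omega$ is the union of the spaces $\Omega(s\one)$. By Proposition \ref{prop:omega} and \eqref{eq:hilb}, its Hilbert series is $z^r$ times this limit.
\end{proof}

Now let $M$ be irreducible and let $\nu$ be a cocircuit vertex with $k$ branches. All branches are nontrivial, since $M$ would otherwise be a parallel connection. Let $V_j^*$ be the span of the forms indexed by $E_j$. It meets each other $V_i^*$, and also their sum, in a line. So all these lines coincide; let $\lambda=\lambda_\nu$ span this line. The forms indexed by $E_j$, together with $\lambda$ in the role of $p$, define an arrangement $\A_j$ with matroid $M_j$ in the quotient $V_j$ of $V$. In particular, $\lambda$ is not proportional to any $\alpha_e$. Moreover,
\[
W:=\ker\lambda=W_1\oplus\dots\oplus W_k,\qquad W_j=\bigcap_{e\notin E_j}H_e,
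\]
and the forms $\alpha_e|_W$ have matroid $\bigoplus_jM_j/p$. Thus $W$ determines the branches, and different vertices give non-proportional forms $\lambda_\nu$. We write $\ord_\lambda$ for the order of vanishing along $W$.

\begin{lemma}\label{lem:order}
\begin{enumerate}[\rm(i)]
\item Every $f\in\Omega_{r+d}$ satisfies $\ord_\lambda f\geq k-1-d$.
\item There exists $f_\nu\in\Omega_{r+1}$ with $\ord_\lambda f_\nu=k-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $f=q/\alpha^\ba\neq0$ with $\ba\geq\one$, and fix $j$. Take the part of $q(v+w)$ of highest degree in $w\in W_j$, and evaluate it at a general $v\in V$. This gives a nonzero form $q_0$ on $W_j$ of degree $\deg_{W_j}q$. Let $X$ consist of $a_e$ copies of $\alpha_e|_{W_j}$ for each $e\in E_j$. The cocircuits of $X$ come from the cocircuits $D\subseteq E_j$ of $M$, and
\[
\deg_Dq_0\leq\deg_Dq\leq\sum_{e\in D}a_e-2 .
\]
Thus $q_0\in\PP(X)$. Since $T_X(0,0)=0$, Lemma \ref{lem:zono}(i) yields $\deg_{W_j}q\leq\sum_{e\in E_j}a_e-\dim W_j-1$.

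Summing over $j$ and using $\deg_Wq\leq\sum_j\deg_{W_j}q$, we get $\deg_Wf\leq-(r-1)-k$. As $f$ is homogeneous, $\ord_\lambda f=-(r+d)-\deg_Wf\geq k-1-d$.

(ii) Let $r_j$ be the rank of $M_j$, so that $\sum_jr_j=r+k-1$. Apply Lemma \ref{lem:zono}(ii) to $\A_j$ and the vectors $\one$ and $\one-\eps_p$. In degree $r_j+1$ the two dimensions differ by $\beta(M_j/p)>0$. Hence there is $f_j\in\Omega(\A_j)_{r_j+1}$ with a pole of order exactly one along $\lambda=0$. Put
\[
f_\nu=\lambda^{2k-2}f_1\cdots f_k .
\]
This function has degree $r+1$ and order $k-2$ along $W$, so all its poles lie on $\A$.

A cocircuit $D$ of $M$ is either a cocircuit of some $M_j$ that avoids $p$, or a set $\bigcup_j(D_j-p)$, where each $D_j$ is a cocircuit of $M_j$ containing $p$. In the first case $\ell_D\subseteq W_j$, and $\deg_Df_\nu=\deg_Df_j\leq-2$. In the second case $\ell_D$ projects onto $\ell_{D_j}\subseteq V_j$ for every $j$, and $\deg_Df_\nu\leq(2k-2)-2k$. Therefore $f_\nu\in\Omega$.
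\end{proof}

For the graph $K_{2,3}$, the function $f_\nu$ appears in \cite[Example 1.5]{CP2}, where a space of dimension $\beta(M)$ is embedded into $\CC(\A)_{r+1}$ by a different construction.

\begin{proof}[Proof of \eqref{eq:key} in case {\rm(b)}]
Let $k_\nu$ be the number of branches at $\nu$, and let $1\leq i\leq k_\nu-2$. Division of $f_\nu$ by $\lambda_\nu^i$ creates no pole and increases no $\deg_D$. Hence $f_\nu/\lambda_\nu^i\in\Omega_{r+1+i}$. This gives $\kappa(M)$ elements.

Fix $i$ and $\nu$, and consider orders along $\ker\lambda_\nu$. Each $x_e$ has order $0$, so by Lemma \ref{lem:order}(i) all elements of $(\m\Omega)_{r+1+i}$ have order at least $k_\nu-1-i$. For $\nu'\neq\nu$, the element $f_{\nu'}/\lambda_{\nu'}^i$ has the same order as $f_{\nu'}$, which is at least $k_\nu-2\geq k_\nu-1-i$. But $f_\nu/\lambda_\nu^i$ has order $k_\nu-2-i$. It therefore occurs in no linear relation modulo $\m\Omega$ among these elements.
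\end{proof}

The following example completes the proof of Theorem \ref{thm:main}.

\begin{example}\label{ex:wheel}
Let $M$ be the cycle matroid of the wheel with $h\geq3$ spokes. It is $3$-connected, with $c(M)=h$ and $\beta(M)=h-1$. Order the spokes $s_i$ and the rim edges $u_i$ as
\[
s_1\prec\dots\prec s_h\prec u_1\prec\dots\prec u_h,
\]
where $s_i,s_{i+1},u_i$ form a triangle (indices modulo $h$). Let $t_h$ be the type of $S/\I_\prec(M)$.

The link and the deletion of the largest element $e=u_h$ in $\Delta=BC(M)$ are $BC(M/e)$ and $BC(M\setminus e)$; see \cite{Br2}. We have an exact sequence
\[
0\to K[\operatorname{star}_\Delta e](-1)\to K[\Delta]\to K[BC(M\setminus e)]\to0
\]
of Cohen-Macaulay modules of the same dimension. So $t_h$ is at most the sum of the types of $BC(M/e)$ and $BC(M\setminus e)$.

The matroid $M\setminus e$ is built from triangles, each attached at its least element, so its complex has type $1$ by Lemma \ref{lem:split}. The simplification of $M/e$ is a triangle if $h=3$, and otherwise it is the next smaller wheel with the same kind of ordering. By induction, $t_h\leq h-1$. The Orlik-Terao algebra of the graphic arrangement has type at most $t_h$ by Theorem \ref{thm:PS}. By \eqref{eq:key}, both types equal $h-1=c(M)-1$.
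\end{example}

\begin{corollary}\label{cor:finite}
For each $t\geq1$ there is a finite set $\mathcal F_t$ of polynomials, with $\mathcal F_1=\{1\}$, that has the following property. If $I$ is the broken circuit ideal of an ordered simple matroid or an Orlik-Terao ideal, and $S/I$ has type $t$, then
\[
b(I;z)=(1+z)^aP(z)\qquad\text{for some }a\geq0\text{ and }P\in\mathcal F_t .
\]
Moreover, $I$ is generated by at most $\codim I+8^t$ elements.
\end{corollary}

\begin{proof}
The factors of type one are zero or principal, and they contribute a power of $1+z$. The other factors have types $t_i\geq2$ with product $t$. A circuit is a union of series classes, so the $i$th factor has at most $2^{3t_i}$ circuits. This bounds its number of generators, and also all its Betti numbers, by the Taylor resolution and Theorem \ref{thm:PS}. Finally, $\sum_i8^{t_i}\leq8^t$.
\end{proof}

\begin{remark}
In contrast with the bound on the codimension, the bound $8^t$ is not sharp, and we have not determined the optimal one. It is at least $\binom t2$, because the ideals of $U_{2,t+2}$ have type $t$, codimension $t$ and $\binom{t+1}2$ minimal generators.
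\end{remark}

\section{The type of an Orlik-Terao algebra}

We keep the notation of Section 3.2 and put $c=c(M)$. Coloops only adjoin variables to $\CC(\A)$, so they can be ignored when computing the type.

\subsection{Generators of the canonical module}

Let $\PP=\PP(X_\one)$ be the internal zonotopal space of $\A$. For $e\in E$ consider its subspace
\[
\PP^e=\{q\in K[V]:\ \deg_Dq\leq|D-e|-2\text{ for all cocircuits }D\}.
\]

\begin{theorem}\label{thm:formula}
Assume that $M(\A)$ has no coloops. Then $q\mapsto q/\alpha^\one$ induces an isomorphism
\[
\PP\Big/\sum_{e\in E}\PP^e\ \cong\ \Omega/\m\Omega .
\]
The polynomials of degree $d$ correspond to the generators of $\omega$ of degree $c-d$, and hence to $\operatorname{Tor}^S_c(\CC(\A),K)_{r+d}$.
\end{theorem}

\begin{proof}
Suppose that $a_e\geq1$ and that $\ba-\eps_e$ is spanning. Then
\begin{equation}\label{eq:push}
\Omega(\ba)\cap x_e\Omega(\ba)=x_e\Omega(\ba-\eps_e),\qquad
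\Omega(\ba)+x_e\Omega(\ba)=\Omega(\ba+\eps_e).
\end{equation}
The first equality follows by comparing pole orders along $H_e$. By Lemma \ref{lem:zono}(ii), the differences $\dim\Omega(\ba+\eps_e)-\dim\Omega(\ba)$ and $\dim\Omega(\ba)-\dim\Omega(\ba-\eps_e)$ both equal $T_{X_\ba/e}(0,1)$, since loops do not affect this value. So the second equality follows by counting dimensions.

For $\ba\geq\one$ put $Q(\ba)=\Omega(\ba)/\sum_ix_i\Omega(\ba-\eps_i)$. Then $Q(\one)\cong\PP/\sum_e\PP^e$, and $\Omega/\m\Omega$ is the direct limit of the spaces $Q(\ba)$. We show that each map $Q(\ba)\to Q(\ba+\eps_e)$ is bijective. It is surjective by \eqref{eq:push}. Injectivity follows from the first equality in \eqref{eq:push} once we know that
\begin{equation}\label{eq:incl}
x_i\Omega(\ba+\eps_e-\eps_i)\subseteq x_i\Omega(\ba-\eps_i)+x_e\Omega(\ba)\qquad\text{for }i\neq e.
\end{equation}

If $\ba-\eps_i-\eps_e$ is spanning, then \eqref{eq:incl} follows from \eqref{eq:push} applied to $\ba-\eps_i$. Otherwise $a_e=a_i=1$ and $D_0=\{e,i\}$ is a cocircuit. Let $f\in\Omega(\ba+\eps_e-\eps_i)$ and $g=\alpha_e^2f$. The denominator of $g$ is constant along $\ell_{D_0}$, and $\deg_{D_0}g\leq0$. So $g$ is invariant under translation by $\ell_{D_0}$.

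Put $f'=x_ex_ig$. Then $x_if=x_ef'$, and it suffices to check that $f'\in\Omega$. We have $\deg_Df'\leq\deg_Df\leq-2$ unless $e\in D$ and $i\notin D$. In that case $D'=(D-e)\cup\{i\}$ is a cocircuit, and $\ell_D$ and $\ell_{D'}$ agree modulo $\ell_{D_0}$. Therefore
\[
\deg_Df'\leq\deg_Dg=\deg_{D'}g=\deg_{D'}f\leq-2 .
\]
This proves \eqref{eq:incl}. The statement about degrees follows from Proposition \ref{prop:omega}.
\end{proof}

We make the formula explicit in codimension three. The forms $\alpha_e$ identify $V$ with the space of linear relations among vectors $\gamma_e\in K^c$, $e\in E$, which represent the dual matroid $M^*$. After rescaling we may assume that proportional vectors are equal. Let $V_0$ be the space of relations among the distinct vectors. Let $A$ be the set of those $e$ whose vector occurs only once, that is, which form a series class of $M$ by themselves. For $e\in A$, let $U_e\subseteq V_0$ be spanned by the three-term relations involving $\gamma_e$.

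\begin{corollary}\label{cor:three}
Let $M(\A)$ be connected with $c=3$. If $A=\emptyset$, then $\CC(\A)$ is not level. Otherwise
\[
\type\CC(\A)=\beta(M)+\dim\bigcap_{e\in A}U_e ,
\]
and $\CC(\A)$ is level if and only if this intersection is zero.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:zono}, $\PP$ lives in degrees $0,1,2$, and degree $2$ gives the $\beta(M)$ generators of $\omega_1$. We have $\PP_0=K$. The space $\PP_1$ consists of the linear forms that vanish on the two-term relations, so $\PP_1=V_0^*$. If $e\notin A$, then $e$ lies in a cocircuit with two elements and $\PP^e=0$. If $e\in A$, then $\PP^e_0=K$ and $\PP^e_1$ is the annihilator of $U_e$. Now apply Theorem \ref{thm:formula}.
\end{proof}

\subsection{Dependence on the matroid}

We first show that type two, like type one, is a combinatorial property. In a series extension we call an element \emph{subdivided} if it has been replaced by at least two elements.

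\begin{theorem}\label{thm:two}
For an arrangement $\A$ with matroid $M$, the following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $\CC(\A)$ has type at most $2$;
\item $S/\I_\prec(M)$ has type at most $2$ for some ordering $\prec$;
\item all blocks of $M$ are circuits or coloops, with at most one exception, which is a series extension of
\begin{enumerate}[\rm(a)]
\item $U_{1,3}$, or
\item $U_{2,4}$, in which not all elements are subdivided, or
\item $M(K_4)$, in which the subdivided edges form a forest.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i) follows from Theorem \ref{thm:PS}.

(i)$\Rightarrow$(iii): By Lemma \ref{lem:split} and Theorem \ref{thm:main}, we may assume that $M$ is irreducible with $\beta(M)+\kappa(M)=2$. By Lemma \ref{lem:count}, it is a series extension of $U_{1,3}$, $U_{2,4}$ or $M(K_4)$. If all elements of $U_{2,4}$ are subdivided, then every $\PP^e$ is zero, and the type is $\dim\PP=T_{U_{2,4}}(0,1)=3$.

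In the case of $K_4$, suppose that the subdivided edges contain a cycle. Then $A$ has at most two elements, or consists of the three edges at a vertex. The spaces $U_e$ are planes in the three-dimensional space $V_0$, and the three edges at a vertex support a relation that lies in each of their planes. So either $A=\emptyset$ or $\bigcap_{e\in A}U_e\neq0$. By Corollary \ref{cor:three}, the type exceeds $\beta(M)=2$.

(iii)$\Rightarrow$(ii): Order the exceptional block first. Attach the other blocks one at a time, always placing the new elements last. By Lemma \ref{lem:split} this does not change the type, so it suffices to order the exceptional block.

In cases (a) and (b) the codimension is $2$, so the type is one less than the number of minimal generators. In case (a) there are only three circuits. In case (b) the four circuits are the complements of the series classes. Begin the ordering with an element $e$ that is not subdivided. The broken circuit of $E-e$ then contains the broken circuit of the circuit that avoids the second element. So again there are at most three generators.

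In case (c), extend the forest to a spanning tree and put the other three edges first. They form a triangle or a path, and in the latter case we order them along the path. Every circuit has its least element among these three edges. Hence subdividing edges of the tree replaces variables by monomials in disjoint sets of variables, which preserves Betti numbers. For $K_4$ itself, the complex $\overline{BC}$ is the graph $K_{2,3}$ in the first case and a pentagon with one chord in the second. Both graphs are $2$-connected with first Betti number $2$, so they have type $2$ by Hochster's formula.
\end{proof}

Our last result shows that no description in terms of the matroid can cover all types.

\begin{theorem}\label{thm:example}
There are arrangements $\A_s$, $s\in\mathbb Q-\{0,1\}$, of $15$ hyperplanes in $\mathbb Q^{12}$, all with the same matroid, such that $\CC(\A_s)$ is level of type $12$ for $s\neq-1$, whereas $\CC(\A_{-1})$ has type $13$ and is not level.
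\end{theorem}

\begin{proof}
Let $\gamma_1,\dots,\gamma_9$ be the columns of the matrix
\[
\begin{pmatrix}
1&0&0&1&s&s&1&s&0\\
0&1&0&1&1&s&0&1&s\\
0&0&1&1&1&1&1&0&1
\end{pmatrix}.
\]
Each of the first three points lies on exactly four lines spanned by the configuration, namely
\[
145,\ 169,\ 128,\ 137;\qquad 256,\ 247,\ 128,\ 239;\qquad 346,\ 358,\ 137,\ 239 .
\]
The only triples containing no pair from these lines are $789$, $489$, $579$ and $678$. Up to sign, their determinants are $s^2+1$ or $s^2-s+1$, which are nonzero. So the matroid of the columns does not depend on $s$. It has nine lines with three points and nine with two points. Its characteristic polynomial is therefore $(z-1)(z^2-8z+19)$, and its beta invariant is $12$.

Take $\gamma_1,\gamma_2,\gamma_3$ once and the other six vectors twice. Let $V\cong\mathbb Q^{12}$ be the space of relations among these $15$ vectors, and let $\A_s$ consist of the coordinate hyperplanes of $V$. Its matroid $M$ is the dual of the matroid of the $15$ vectors. It is simple, connected and independent of $s$, with $c(M)=3$, $\beta(M)=12$ and $A=\{1,2,3\}$.

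A relation $\sum_iv_i\gamma_i=0$ lies in $U_e$ exactly when $v_i\gamma_i+v_j\gamma_j\in K\gamma_e$ for each line $\{e,i,j\}$ through $e$. For $e=1,2,3$ these conditions read
\[
\begin{array}{llll}
v_4+v_5=0,&v_6+v_9=0,&v_2+v_8=0,&v_3+v_7=0;\\
v_5+v_6=0,&v_4+v_7=0,&v_1+sv_8=0,&v_3+v_9=0;\\
v_4+sv_6=0,\quad&v_5+v_8=0,\quad&v_1+v_7=0,\quad&v_2+sv_9=0.
\end{array}
\]
The equations that do not involve $s$ force
\[
v=v_4\cdot(1,-1,1,1,-1,1,-1,1,-1).
\]
Each of the other three then becomes $(1+s)v_4=0$. For $s=-1$ this vector is indeed a relation among the columns. Thus $U_1\cap U_2\cap U_3$ has dimension $1$ for $s=-1$ and is zero otherwise. The theorem follows from Corollary \ref{cor:three}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} F. Ardila and A. Boocher, \emph{The closure of a linear space in a product of lines}, J. Algebraic Combin. 43 (2016), 199--235.

\bibitem{AP} F. Ardila and A. Postnikov, \emph{Combinatorics and geometry of power ideals}, Trans. Amer. Math. Soc. 362 (2010), 4357--4384; correction, ibid. 367 (2015), 3759--3762.

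\bibitem{B} A. Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, in: Matroid Applications, Cambridge Univ. Press, 1992, 226--283.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay Rings}, revised ed., Cambridge Univ. Press, 1998.

\bibitem{Br1} T. Brylawski, \emph{A combinatorial model for series-parallel networks}, Trans. Amer. Math. Soc. 154 (1971), 1--22.

\bibitem{Br2} T. Brylawski, \emph{The broken-circuit complex}, Trans. Amer. Math. Soc. 234 (1977), 417--433.

\bibitem{BO} T. Brylawski and J. Oxley, \emph{The Tutte polynomial and its applications}, in: Matroid Applications, Cambridge Univ. Press, 1992, 123--225.

\bibitem{CP1} C. Crowley and N. Proudfoot, \emph{The geometry of zonotopal algebras II: Orlik-Terao algebras and Schubert varieties}, arXiv:2505.05324.

\bibitem{CP2} C. Crowley and N. Proudfoot, \emph{Whitehouse representations and canonical forms}, arXiv:2612.12165.

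\bibitem{CE} W. H. Cunningham and J. Edmonds, \emph{A combinatorial decomposition theory}, Canad. J. Math. 32 (1980), 734--765.

\bibitem{DGT} G. Denham, M. Garrousian and \c S. Toh\v aneanu, \emph{Modular decomposition of the Orlik-Terao algebra}, Ann. Comb. 18 (2014), 289--312.

\bibitem{G} H.-G. Gr\"abe, \emph{The canonical module of a Stanley-Reisner ring}, J. Algebra 86 (1984), 272--281.

\bibitem{HR} O. Holtz and A. Ron, \emph{Zonotopal algebra}, Adv. Math. 227 (2011), 847--894.

\bibitem{L1} D. V. Le, \emph{On the Gorensteinness of broken circuit complexes and Orlik-Terao ideals}, J. Combin. Theory Ser. A 123 (2014), 169--185.

\bibitem{L2} D. V. Le, \emph{Broken circuit complexes of series-parallel networks}, European J. Combin. 51 (2016), 12--36.

\bibitem{LR} D. V. Le and T. R\"omer, \emph{Broken circuit complexes and hyperplane arrangements}, J. Algebraic Combin. 38 (2013), 989--1016.

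\bibitem{LLM} T. Le, C. Lowen and J. McCullough, \emph{Koszul Orlik-Solomon algebras from non-supersolvable arrangements}, arXiv:2609.03836.

\bibitem{O2} J. Oxley, \emph{On Crapo's beta invariant for matroids}, Stud. Appl. Math. 66 (1982), 267--277.

\bibitem{O} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford Univ. Press, 2011.

\bibitem{PS} N. Proudfoot and D. Speyer, \emph{A broken circuit ring}, Beitr\"age Algebra Geom. 47 (2006), 161--166.

\bibitem{ST} H. Schenck and \c S. Toh\v aneanu, \emph{The Orlik-Terao algebra and $2$-formality}, Math. Res. Lett. 16 (2009), 171--182.

\end{thebibliography}

\end{document}
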